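\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand*{\QED}{\hfill\ensuremath{\square}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\bar F}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\begin{document}

\title{Redundancy scheduling with scaled Bernoulli and general service requirements: stability for any number of servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a redundancy-$d$ system each job is copied to $d$ out of $N$ servers and leaves when its first replica is finished. For independent scaled Bernoulli service requirements with scale $K$, Raaijmakers, Borst and Boxma showed that the sufficient stability condition $\lambda\E[\min\{B_1,\dots,B_d\}]<1$ becomes necessary as $K\to\infty$ with $N$ fixed.

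We find the asymptotic stability condition uniformly in $N$. The earlier condition remains asymptotically necessary precisely when $N\log N=o(K)$ for $d=2$, and when $N=o(K)$ for $d\ge3$. Far beyond these thresholds the capacity is asymptotic to $\frac12N\log K$ and to an explicit multiple of $NK^{d-2}$, respectively, and we also identify the crossover. For every service requirement distribution with finite mean and every $N$, we further determine both the relative error of the sufficient condition and the capacity itself, up to factors that depend only on $d$.
\end{abstract}

\section{Introduction}
Redundancy scheduling protects a job against a slow server by sending replicas of it to $d$ of the $N$ servers, chosen at random. Under the cancel-on-completion (c.o.c.) policy all replicas are removed when one of them is finished. The work that a job generates then depends on the state of the system. As a result, even the capacity $\lambda^*$, the supremum of the arrival rates for which the system is stable, is hard to find. We consider first-come-first-served (FCFS) servers and replicas whose service requirements are independent copies of a random variable $B$.

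For exponential $B$, Gardner \textit{et al.}~\cite{Gardner} showed that $\lambda^*=N/\E[B]$. Raaijmakers, Borst and Boxma~\cite{RBB} proved that $\lambda^*\ge1/m$ for every $B$, where $m=\E[\min\{B_1,\dots,B_d\}]$. Their main theorem concerns scaled Bernoulli service requirements, which equal $KX$ with probability $1/K$ and $0$ otherwise, where $X>0$ and $\E[X]=1$. It states that $\lambda^*m\to1$ as $K\to\infty$ for fixed $N$ and $X$, so that additional servers asymptotically add no capacity.

The survey~\cite{Survey} lists that theorem as the only result on the threshold for independent nonexponential replicas. Mendelson~\cite{Mendelson} obtained, in discrete time, a lower bound on the capacity that depends on $N$. For $N>d$ it is at most of order $N/\E[B]$. Raaijmakers and Borst~\cite{RB} compared different degrees of replication under ageing assumptions. Stolyar~\cite{Stolyar} characterized the capacity implicitly, related it to a system without a boundary at zero, and studied the limit $N\to\infty$. We know of no earlier work that gives the order of $\lambda^*$ when both $N$ and the variability of $B$ are large.

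In the present paper we first determine when the bound $1/m$ is accurate, for arbitrary $B$. Write $\F(y)=\Prob(B>y)$. Theorem~\ref{thm:error} shows that, for all $N>d$,
\[
1-\frac1{\lambda^*m}\;\asymp\;\frac1m\int_0^\infty\F(y)^d\min\{1,A\F(y)^{d-1}\}\,dy ,
\]
with constants that depend only on $d$. The explicit number $A$ is of order $N\log N$ for $d=2$ and $N^{d-1}$ for $d\ge3$. This yields the exact range of $N$ in which the conclusion of~\cite{RBB} holds.

Our main result, Theorem~\ref{thm:main}, replaces that conclusion by an asymptotic formula for $\lambda^*$ that holds uniformly over all $N\ge d$, for every $X$. For instance, if $d=2$ and $X\equiv1$, then
\[
\lambda^*\sim K+\tfrac12N\log K\qquad\text{as }K\to\infty,\text{ uniformly in }N\ge2.
\]
Lastly, Theorem~\ref{thm:general} gives a formula for $\lambda^*$ that is correct within a factor depending only on $d$, for every $B$ and every $N$.

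The proofs use the saturation rule of Baccelli and Foss~\cite{BF}, in a form close to that of~\cite{Stolyar}, and build on the notion of synchronicity from~\cite{RBB}. We estimate the speed of the saturated system through test functions of the ordered workloads. Some of these adapt the classical comparison with travelling sub- and supersolutions, using a minimization over shifts that resembles the formula for conditional value-at-risk in~\cite{RU}.

Section~2 describes the model and collects the basic estimates. Section~3 treats the accuracy of the sufficient condition, Section~4 the scaled Bernoulli case, and Section~5 general service requirements. Section~6 concludes.

\section{Workload model and sufficient stability condition}
Jobs arrive at $N\ge d\ge2$ servers as a Poisson process of rate $\lambda$. A job selects a uniformly random set $S$ of $d$ servers, and has i.i.d.\ service requirements $B_i$, $i\in S$, with $0<\E[B]<\infty$. If it finds workloads $x_1,\dots,x_N$, these are updated by
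\begin{equation}\label{eq:update}
x_i\leftarrow\max\{x_i,M\}\quad(i\in S),\qquad M=\min_{i\in S}(x_i+B_i).
\end{equation}
Between arrivals positive workloads decrease at unit rate. The system is \textit{stable} if the empty state is positive recurrent.

We put $\F(y)=\Prob(B>y)$ for all real $y$, and
\[
G(y)=\int_0^y\F,\qquad\Lambda(y)=\int_0^y\F^d,\qquad m=\Lambda(\infty).
\]
The symbols $\lesssim$, $\gtrsim$, $\asymp$ hide positive constants that depend only on $d$, and in Section~4 also on $X$.

The \textit{saturated process} $x(t)$ starts at $0$, undergoes the updates~\eqref{eq:update} at rate $1$, and never decreases. Write $x_{(1)}\ge\dots\ge x_{(N)}$ for its ordered coordinates. We may regard $S$ as a uniformly random set of ranks. The update is then nondecreasing in the ordered state and in the $B_i$, and commutes with adding a constant to all coordinates. Hence $x_{(1)}$ is subadditive, and by Kingman's theorem~\cite{Kingman} $x_{(1)}(t)/t$ converges to a constant $\gamma$ almost surely and in mean.

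As observed in~\cite{RBB}, we always have $x_{(1)}=\dots=x_{(d)}$, because a job that raises the maximum puts $d$ servers there. Such a job raises the maximum by at most $\min_{i\in S}B_i$, so $\gamma\le m$.

The next lemma is essentially known~\cite{BF,Stolyar}. We include a proof for completeness.

\begin{lemma}\label{lem:sat}
We have $\E[x_{(1)}(t)-x_{(N)}(t)]=o(t)$. The system is stable if $\lambda\gamma<1$ and unstable if $\lambda\gamma>1$, so $\lambda^*=1/\gamma$.
\end{lemma}
\pf If $x_i\le x_j$, the expected jump of $x_i$ is at least that of $x_j$. This is clear for sets $S$ containing both servers, and the other sets can be paired by exchanging $i$ and $j$. Each jump of $x_i$ is at most $B_i$. Taylor's formula therefore bounds the drift of $\sqrt{L^2+(x_i-x_j)^2}$ by $\E[\min\{Y^2/L,2Y\}]$, where $Y=\max\{B_1,B_2\}$. This bound tends to $0$ as $L\to\infty$, which proves the first claim.

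Let $V(t)$ be the largest workload in the original system. By monotonicity $V(t)\ge x_{(1)}(\lambda t)-t$, which tends to infinity if $\lambda\gamma>1$. Also $V((k+1)T)\le(V(kT)-T)^++\xi_k$, where the $\xi_k$ are i.i.d.\ copies of $x_{(1)}(\lambda T)$. If $\lambda\gamma<1$, then $\E[\xi_k]<T$ for large $T$. The dominating Lindley recursion then returns to $[0,T]$ in finite mean time. After each return the system empties with probability at least $e^{-\lambda T}$. \QED\medskip

Let $\D\Phi(x)$ be the expected change of a function $\Phi$ when a job arrives in state $x$. If $\Phi$ is Lipschitz and $|\Phi-x_{(1)}|\le C(1+x_{(1)}-x_{(N)})$, then Lemma~\ref{lem:sat} gives
\begin{equation}\label{eq:drift}
\gamma=\lim_{t\to\infty}\frac1t\int_0^t\E[\D\Phi(x(s))]\,ds .
\end{equation}

We compute drifts level by level. For a real level $y$ define
\[
n(y)=\#\{i:x_i>y\},\qquad u(y)=\frac{n(y)}N,\qquad h(y)=\frac1N\sum_{i:\,x_i\le y}\F(y-x_i).
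\]
Given $S$, the event $M>y$ has probability $\prod_{i\in S}\F(y-x_i)$. On this event all servers of $S$ end up above $y$, and otherwise $n(y)$ does not change. Let $I(y)$ be the expected increase of $n(y)$.

By Maclaurin's inequality, the average of all products of $k$ out of a list of nonnegative numbers is at most the $k$-th power of their mean. With $\kappa_N=(N/(N-1))^{d-1}\le e$, this gives
\begin{equation}\label{eq:upper}
\Prob(M>y)\le(u+h)^d,\qquad I(y)\le d\kappa_N\,h\,(u+h)^{d-1}.
\end{equation}
Counting only the sets $S$ with exactly one server at or below $y$, we get
\begin{equation}\label{eq:lower}
\Prob(n(y)\text{ increases})\ge d\,h(y)\binom{n(y)}{d-1}\Big/\binom{N-1}{d-1}.
\end{equation}
If a job changes $n(\cdot)$ into $n'(\cdot)$, then for any weights $w_k$
\begin{equation}\label{eq:levels}
\sum_{k=0}^{N-1}w_kx_{(k+1)}\quad\text{increases by}\quad\int\sum_{n(y)\le k<n'(y)}w_k\,dy .
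\end{equation}
By~\eqref{eq:drift}, the long-run average drift of this sum is $\gamma\sum_kw_k$.

A first consequence is a sufficient stability condition that improves with $N$.

\begin{proposition}\label{prop:suff}
With $q=\Prob(B>0)$,
\[
\lambda^*\ge\frac{N}{d\kappa_N\E[B]}\int_0^1(q+u)^{1-d}\,du .
\]
\end{proposition}
\pf Take $w_k=(q+k/N)^{1-d}$. These weights decrease, and their sum is at least $N\int_0^1(q+u)^{1-d}du$. Since $h\le q$, \eqref{eq:upper} and~\eqref{eq:levels} bound the drift by $\int w_{n(y)}I(y)\,dy\le d\kappa_N\int h=d\kappa_N\E[B]$. \QED\medskip

The next lemma limits how far the servers can lag behind. For $d\le R\le N$ put
\[
A_R=\sum_{k=R}^{N-1}\binom{N-1}{d-1}\Big/\binom{k}{d-1},\qquad A=A_d .
\]
For $N>d$ we have $A\ge1$, with $A\asymp N\log N$ if $d=2$ and $A\asymp N^{d-1}$ if $d\ge3$.

\begin{lemma}\label{lem:lag}
The long-run average of $\E\big[\frac dN\sum_iG\big((x_{(R)}-x_i)^+\big)\big]$, in the sense of $\limsup$, is at most $\gamma A_R$.
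\end{lemma}
\pf Take $w_k=\binom{N-1}{d-1}/\binom k{d-1}$ for $k\ge R$ and $w_k=0$ otherwise. By~\eqref{eq:lower} and~\eqref{eq:levels} the drift is at least $d\int_{-\infty}^{x_{(R)}}h(y)\,dy$, which equals the quantity inside the expectation. \QED\medskip

We will also need test functions that compare the workloads with a shifted profile. Let $f(n,z)$, for $0\le n\le N$ and $z\ge0$, be nondecreasing in both arguments and locally Lipschitz in $z$, with $f(0,z)=0$. Let $z_*\in[0,\infty]$, and assume that $z_*<\infty$ or $f(N,0)>1$. Define
\begin{equation}\label{eq:env}
\Pi(b)=\int_0^\infty f(n(b+z),z)\,dz+2(x_{(1)}-b-z_*)^+,\qquad\Phi(x)=\min_b\{b+\Pi(b)\}.
\end{equation}

\begin{lemma}\label{lem:env}
The function $\Phi$ satisfies~\eqref{eq:drift}. If $b$ attains the minimum, then $\D\Phi(x)$ is at most the expected increase of $\Pi(b)$, and
\[
x_{(1)}\le b+z_*,\qquad\int_0^\infty\partial_zf(n(b+z),z)\,dz\le1,\qquad\sup_{z\ge0}f(n(b+z),z)\le1 .
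\]
\end{lemma}
\pf The function $b+\Pi(b)$ is continuous and tends to infinity as $b\to\pm\infty$, so the minimum exists. Moreover, $\Phi$ is monotone and commutes with adding constants. It is therefore Lipschitz and lies within a constant of $[x_{(N)},x_{(1)}]$. The bound on $\D\Phi$ follows by keeping $b$ fixed.

At the minimum the right derivative is nonnegative, that is,
\[
f(n(b),0)+\int_0^\infty\partial_zf(n(b+z),z)\,dz+2\cdot\mathbf 1\{x_{(1)}>b+z_*\}\le1 .
\]
This gives the first two inequalities. The third follows because $z\mapsto f(n(b+z),z)$ has only downward jumps. \QED

\section{Asymptotically necessary stability condition}
In this section we measure how far the condition $\lambda m<1$ is from being necessary. For $N=d$ it is exact~\cite{RBB}, so let $N>d$ and define
\[
\mu(z)=\min\{1,A\F(z)^{d-1}\},\qquad\Delta=\frac1m\int_0^\infty\F(z)^d\mu(z)\,dz .
\]

Let $g_i=x_{(1)}-x_{(i)}$ and $L=\frac1N\sum_i\Lambda(g_i)$. Let $D$ be the jump of the maximum, and put $p(z)=\Prob(D>z)$ for $z\ge0$. Then $p(z)$ is the average over $S$ of $\prod_{i\in S}\F(z+g_i)$, and $p\le\F^d$. The product lies between $\min_{i\in S}\F(z+g_i)^d$ and $\frac1d\sum_{i\in S}\F(z+g_i)^d$. Integration gives
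\begin{equation}\label{eq:loss}
L\le m-\int_0^\infty p\le dL .
\end{equation}

Take the decreasing weights $w_k=A^{-1}\binom{N-1}{d-1}/\binom k{d-1}$, $d\le k<N$, which sum to $1$. For a concave, nondecreasing, Lipschitz function $\psi$ with $\psi(0)=0$, consider
\[
\Phi(x)=x_{(1)}-\sum_{k=d}^{N-1}w_k\psi(g_{k+1}).
\]
This function satisfies~\eqref{eq:drift}.

\begin{lemma}\label{lem:gap}
Let $C=\int_{-\infty}^{x_{(1)}}\psi'(x_{(1)}-y)\,\E\big[\sum_{n(y)\le k<n'(y)}w_k\big]dy$. Then
\[
\int_0^\infty(p-\psi'\F^d)+C\;\le\;\D\Phi\;\le\;\sum_kw_k\int_0^\infty\big(1-\psi'(g_{k+1}+z)\big)p(z)\,dz+C .
\]
\end{lemma}
\pf Let $k\ge d$ and $g=g_{k+1}$. At most $d$ servers pass the old maximum, so $x_{(k+1)}$ rises by some $\delta\in[0,g]$. The change of $\psi(g)$ is
\[
[\psi(g-\delta+D)-\psi(g-\delta)]-[\psi(g)-\psi(g-\delta)].
\]
By concavity the first bracket lies between $\psi(g+D)-\psi(g)$ and $\psi(D)$. As in~\eqref{eq:levels}, the weighted sum of the second brackets has mean $C$. Taking expectations and using $p\le\F^d$ gives the result. \QED

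\begin{theorem}\label{thm:error}
There is a constant $c_d>0$ such that for all $N>d$ and all $B$,
\[
c_d\,\Delta\le1-\frac1{\lambda^*m}\le2\Delta .
\]
Thus, along any sequence of systems with fixed $d$ and $N>d$, we have $\lambda^*m\to1$ if and only if $\Delta\to0$.
\end{theorem}
\pf For the upper bound take $\psi'=A\Lambda/G$. The ratio $\Lambda/G$ is a running average of $\F^{d-1}$ with respect to $dG$, so it is bounded and nonincreasing. By~\eqref{eq:lower},
\[
C\ge\frac d{NA}\sum_i\int_0^{g_i}\psi'(g_i-z)\F(z)\,dz\ge\frac d{NA}\sum_i\psi'(g_i)G(g_i)=dL .
\]
Lemma~\ref{lem:gap} and~\eqref{eq:loss} give $\gamma\ge m-A\int(\Lambda/G)\F^d$.

Write $\F^{d-1}=a(t)$ in the variable $t=G(z)$. Hardy's inequality $\|t^{-1}\int_0^ta\|_2\le2\|a\|_2$ and the Cauchy--Schwarz inequality bound the last integral by $2\int a^2dt=2\int\F^{2d-1}dz$. Hence
\[
\gamma\ge\int_0^\infty\big(\F^d-2A\F^{2d-1}\big).
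\]
By monotonicity we may apply this to the smaller tail $\min\{\F,s\}$, where $As^{d-1}=1$. The integrand then falls short of $\F^d$ by $2A\F^{2d-1}$ where $\F\le s$, and by $\F^d+s^d\le2\F^d$ elsewhere. Thus $m-\gamma\le2m\Delta$.

For the lower bound take $\psi'=\varepsilon\mu$ with $\varepsilon\le\frac12$. By~\eqref{eq:loss} and $p\le\F^d$, for every $g\ge0$,
\begin{align*}
\int_0^\infty(1-\psi'(g+z))p(z)\,dz&\le m-\int_0^\infty\psi'(g+z)\F(z)^d\,dz-\frac L2\\
&\le m-\varepsilon m\Delta+\varepsilon\Lambda(g)-\frac L2 ,
\end{align*}
where the last step uses $\F(z)\ge\F(g+z)$. Since $w_k$ decreases and $g_{k+1}$ increases in $k$, we have $\sum_kw_k\Lambda(g_{k+1})\le NL/(N-d)\le(d+1)L$.

It remains to bound $C$. For $y<x_{(1)}$ we have $n(y)\ge d$, and so $w_{n(y)}u(y)^{d-1}\lesssim1/A$. By~\eqref{eq:upper} and Jensen's inequality,
\[
w_{n(y)}I(y)\lesssim\frac{h}A+h^d\le\frac1N\sum_{i:\,x_i\le y}\Big(\frac{\F(y-x_i)}A+\F(y-x_i)^d\Big).
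\]
H\"older's inequality now gives
\[
C\lesssim\frac\varepsilon N\sum_i\int_0^{g_i}\big(\F(g_i-z)^{d-1}\F(z)+\F(z)^d\big)dz\le2\varepsilon L .
\]
For a small $\varepsilon=c_d$, Lemma~\ref{lem:gap} therefore yields $\D\Phi\le m(1-c_d\Delta)$ in every state. \QED\medskip

For scaled Bernoulli service requirements we obtain an explicit necessary condition and the exact range of the theorem in~\cite{RBB}. Put $m_X=\E[\min\{X_1,\dots,X_d\}]$, so that $m=m_X/K^{d-1}$.

\begin{corollary}\label{cor:range}
For all $N\ge d$, $K\ge1$ and $X$,
\begin{equation}\label{eq:explicit}
\frac{K^{d-1}}{m_X}\le\lambda^*\le\frac{K^{d-1}+A}{m_X}.
\end{equation}
For fixed $X$ and $K\to\infty$, we have $\lambda^*\sim K^{d-1}/m_X$ if and only if $N\log N=o(K)$ when $d=2$, and if and only if $N=o(K)$ when $d\ge3$.
\end{corollary}
\pf Here $\Lambda\le K^{1-d}G$. Apply~\eqref{eq:drift} to $x_{(1)}$, and use~\eqref{eq:loss} and Lemma~\ref{lem:lag} with $R=d$. This gives $\gamma\ge m-K^{1-d}\gamma A$, which is the upper bound in~\eqref{eq:explicit}. Next,
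\[
\Delta\ge\min\{1,AK^{1-d}\}\,\E[\min\{X_1,\dots,X_{2d-1}\}]/m_X .
\]
By Theorem~\ref{thm:error} and~\eqref{eq:explicit}, $\lambda^*m\to1$ if and only if $A=o(K^{d-1})$. \QED

\section{Stability condition for any number of servers}
We now determine the capacity for scaled Bernoulli service requirements outside the range of Corollary~\ref{cor:range}. Fix $X$, and put
\[
q=\frac1K,\qquad\rho=qN,\qquad\theta=\begin{cases}\rho\log K,&d=2,\\ \rho,&d\ge3.\end{cases}
\]
In this section we measure work in units of $K$. Thus $B=X$ with probability $q$, $B=0$ otherwise, and $\lambda^*=1/(K\gamma)$. The normalization $\E[X]=1$ plays no role before Lemma~\ref{lem:many}.

Full synchronicity is rare when $N$ is large, but most servers still stay close together. For $d\le R\le N$ we therefore introduce the \textit{lifted process}, in which all coordinates below $x_{(R)}$ are raised to $x_{(R)}$ after each job. We call the servers of rank at least $R$ the \textit{reservoir}. The effect of a job depends on $S$ only through its \textit{type} $Q=S\cap\{1,\dots,R-1\}$.

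In the lifted process $x_{(1)}$ is subadditive and $x_{(R)}$ is superadditive. The speed $\gamma_R=\lim x_{(1)}(t)/t$ therefore exists, and for every $T>0$
\begin{equation}\label{eq:subsuper}
\E[x_{(R)}(T)]/T\le\gamma_R\le\E[x_{(1)}(T)]/T .
\end{equation}
By monotonicity $\gamma=\gamma_N\le\gamma_R$. If the rates of the types are varied, the speed is nondecreasing and homogeneous of degree one in these rates. We write $\gamma_R[X]$ to show the dependence on $X$.

\begin{lemma}\label{lem:perturb}
For every $\eta>0$ and all sufficiently small $\delta>0$, uniformly in $N$, $K$ and $R$,
\[
\gamma_R[X+\delta]\le(1+\eta)\gamma_R[X],\qquad\gamma_R[X]\le(1+\eta)\gamma_R[(X-\delta)^+].
\]
\end{lemma}
\pf Suppose two tails satisfy $\F_2(y)\le a\F_1(y/a)$ for all $y\ge0$, where $a>1$. Multiply the service requirements of the first system by $a$, and its job rate by $a^d$. Whenever its state dominates that of the second system, it then has jobs on $S$ with $M>y$ at a rate that is at least as large, for all $S$ and $y$. The update is monotone in $M$ and in the state, so a quantile coupling preserves the domination. Hence the second speed is at most $a^{d+1}$ times the first.

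Take $a^{d+1}=1+\eta$. Both pairs in the statement satisfy the hypothesis for small $\delta$. For $y\ge\delta a/(a-1)$ this follows from $y/a+\delta\le y$. For smaller $y$ it follows from $\Prob(X>\delta a/(a-1))\ge1/a$, which holds for small $\delta$ because $X>0$. \QED

\begin{lemma}\label{lem:lift}
For every $\eta>0$ there is an $\varepsilon>0$, depending only on $\eta$, $d$ and $X$, such that $\gamma\ge(1-\eta)\gamma_R$ whenever $R\le\varepsilon N$ and $\gamma A_R\le\varepsilon q$.
\end{lemma}
\pf Fix a small $\delta>0$ and put $N'=\lceil(1-\delta)N\rceil$. Call a state of the saturated process $x$ \textit{good} if $x_{(N')}\ge x_{(R)}-\delta$. In any other state at least $\delta N$ servers lag more than $\delta$ behind $x_{(R)}$. By Lemma~\ref{lem:lag}, the mean long-run fraction of time in such states is at most $\varepsilon/(d\delta\,\E[\min\{X,\delta\}])$.

Let $\xi$ be a lifted process fed by the same jobs, with service requirements $(B_i-\delta)^+$. It accepts a job only if $x$ is good and $S\subset\{1,\dots,N'\}$. We claim that $x_{(i)}\ge\xi_{(i)}$ for $i\le R$ at all times.

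Consider an accepted job. If $B_i\le\delta$ for some $i\in S$ with $i\ge R$, the job does not change $\xi$. Otherwise $x_{(i)}+B_i\ge\xi_{(i)}+(B_i-\delta)^+$ for all $i\in S$, by goodness and the induction hypothesis. The value of $M$ for $x$ is then at least that for $\xi$, and the $R$ largest coordinates remain ordered. This proves the claim.

For $R\le N/4$, the restriction on $S$ retains a fraction at least $(1-2\delta)^d$ of each type. On the clock that runs only while $x$ is good, $\xi$ therefore has speed at least $(1-2\delta)^d\gamma_R[(X-\delta)^+]$. It follows that
\[
\gamma\ge\Big(1-\frac\varepsilon{d\delta\,\E[\min\{X,\delta\}]}\Big)(1-2\delta)^d\,\gamma_R[(X-\delta)^+].
\]
Choose $\delta$ by Lemma~\ref{lem:perturb}, and then choose $\varepsilon$. \QED\medskip

Proposition~\ref{prop:suff} gives $\gamma\lesssim q^{d-1}/N$ for $d\ge3$, and $\gamma\lesssim q/(N\log K)$ for $d=2$. Summing the series for $A_R$, we obtain
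\begin{equation}\label{eq:choice}
\frac{\gamma A_R}q\lesssim\Big(\frac\rho R\Big)^{d-2}\quad(d\ge3),\qquad\frac{\gamma A_R}q\lesssim\frac{\log(N/(R-1))}{\log K}\quad(d=2).
\end{equation}
For $d=2$ we will always take $R=\lceil N/\log^2K\rceil$. Then $\gamma\sim\gamma_R$ as $K\to\infty$, provided that $\theta$ stays bounded away from $0$.

We first treat the case in which $\theta$ has a finite positive limit. For $d\ge3$, consider the following process of $R$ points $z_1\ge\dots\ge z_R$, started at $0$. Each set $Q\subset\{1,\dots,R-1\}$ of size $j\le d-1$ acts at rate $\theta^{-j}d!/(d-j)!$. It creates $d-j$ points at
\[
\min\Big\{\min_{i\in Q}z_i,\;z_R+\min\{X_1,\dots,X_{d-j}\}\Big\},
\]
after which the $R$ largest points are kept. Let $v_R(\theta)=\lim z_1(t)/t$, and define
\begin{equation}\label{eq:psi3}
1/\Psi(\theta)=\lim_{R\to\infty}v_R(\theta).
\end{equation}

\begin{lemma}\label{lem:win3}
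Let $d\ge3$. The limit~\eqref{eq:psi3} exists. If $K\to\infty$ and $\theta\to\theta_0\in(0,\infty)$, then $K^d\gamma\to1/\Psi(\theta_0)$.
\end{lemma}
\pf Fix $R$. A job changes the lifted process only if all its reservoir replicas are nonzero. For a type $Q$ of size $j$, such jobs have rate
\[
\alpha_j=q^{d-j}\binom{N-R+1}{d-j}\Big/\binom Nd\sim q^d\,\theta_0^{-j}\frac{d!}{(d-j)!}.
\]
If the replicas at the ranks in $Q$ are set to zero, these jobs act as in the process $z$, and those with $j=d$ have no effect. Setting them to zero lowers the outcome of a job by at most $\sum_{i\in Q}B_i$. By monotonicity and translation invariance these errors accumulate at most additively. They change the speed by at most $\sum_Q\alpha_{|Q|}|Q|q\E[X]=O(q^{d+1})$.

The speed is monotone and homogeneous in the rates, so $K^d\gamma_R\to v_R(\theta_0)$. By Lemma~\ref{lem:lift} and~\eqref{eq:choice}, for every $\eta>0$ and all large $R$,
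\[
(1-\eta)v_R(\theta_0)\le\liminf K^d\gamma\le\limsup K^d\gamma\le v_R(\theta_0).
\]
Both assertions follow. \QED\medskip

For $d=2$ the limit is different. Suppose first that $X$ is integer-valued. Take a Poisson process of rate $1$ with i.i.d.\ marks $D$ distributed as $\min\{X_1,X_2\}$, and put $\tau_0=0$. Given $\tau_0,\dots,\tau_{k-1}$, let $b_k(t)=\max\{j<k:\tau_j\le t\}$. Let $\sigma_k$ be the first Poisson epoch $t$ with $b_k(t)+D\ge k$, and define $\tau_k$ by
\begin{equation}\label{eq:tau}
\int_{\sigma_k}^{\tau_k}\Prob\big(X\ge k-b_k(t)\big)\,dt=\frac\theta2 ,
\end{equation}
where the probability refers to an independent copy of $X$. The $\tau_k$ are nondecreasing. With $b(t)=\max\{k:\tau_k\le t\}$, define
\begin{equation}\label{eq:psi2}
1/\Psi(\theta)=\lim_{T\to\infty}\E[b(T)]/T .
\end{equation}
For general $X$, let $\Psi_\delta$ be this function for $\lceil X/\delta\rceil$, and put $\Psi=\lim_{\delta\downarrow0}\Psi_\delta/\delta$.

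\begin{lemma}\label{lem:win2}
Let $d=2$. These limits exist. If $K\to\infty$ and $\theta\to\theta_0\in(0,\infty)$, then $K^2\gamma\to1/\Psi(\theta_0)$.
\end{lemma}
\pf Since $X\le\delta\lceil X/\delta\rceil\le X+\delta$, Lemma~\ref{lem:perturb} reduces the statement to integer-valued $X$. Consider the lifted process with time accelerated by $K^2$, on a fixed interval $[0,T]$.

Jobs with two nonzero replicas arrive at rate $1$. We call them seeds and identify them with the marked Poisson process. Only seeds can raise the maximum. With probability $1-O(R/N)$, every seed uses two reservoir servers and moves them to $x_{(R)}+D$.

Let $\sigma_k^K$ and $\tau_k^K$ be the times at which $x_{(1)}$ and $x_{(R)}$ reach or pass $k$. We show by induction on $k$ that they converge in probability to $\sigma_k$ and $\tau_k$, all times being truncated at $T$. Each $\tau_j$ is determined by the seeds strictly before it, so almost surely it is not a seed epoch. The induction hypothesis therefore gives $\sigma^K_k=\sigma_k$ with probability tending to one.

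Let $n_k$ be the number of servers at height at least $k$. Between $\sigma_k^K$ and $\tau_k^K$, jobs other than seeds increase $n_k$ by one at rate
\[
\beta n_k\big(\Prob(X\ge k-x_{(R)})+O(R/N+q)\big),\qquad\beta=\frac{2K}{N-1}\sim\frac{2\log K}{\theta_0}.
\]
Each such job adds $1/n_k$ to $\sum_{i<n_k}1/i$. The compensated sum of these increments is a martingale with variance at most $\sum_ii^{-2}$, and each seed adds at most $2$. Hence, uniformly on this time interval and in probability,
\[
\frac1\beta\log n_k(t)-\int_{\sigma^K_k}^t\Prob\big(X\ge k-x_{(R)}(s)\big)\,ds\to0 ,
\]
where the last jump is counted before lifting. The interval ends when $n_k$ reaches $R$, and $(\log R)/\beta\to\theta_0/2$. By induction the integrand converges to that in~\eqref{eq:tau}, which is almost surely positive and nondecreasing after $\sigma_k$. Thus $\tau_k^K\to\tau_k$.

Put $\bar b(T)=\max\{k:\sigma_k\le T\}$, with $\sigma_0=0$. For all but countably many $T$, we conclude that $x_{(R)}(T)\to b(T)$ and $x_{(1)}(T)\to\bar b(T)$ in probability. All these variables are bounded by the sum of the marks up to $T$, so the means converge too. By~\eqref{eq:subsuper},
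\[
\E[b(T)]/T\le\liminf K^2\gamma_R\le\limsup K^2\gamma_R\le\E[\bar b(T)]/T .
\]
The difference $\bar b(T)-b(T)$ is at most the largest mark up to $T$, which has mean $o(T)$. Let $T\to\infty$ and use $\gamma\sim\gamma_R$. \QED\medskip

It remains to treat $\theta\to\infty$. Let $\F_X$ be the tail of $X$. For $d\ge3$, let $c^*$ be the infimum of the $c>0$ for which
\begin{equation}\label{eq:ode}
-cW'(z)=\F_X(z)\big(W(z)+\F_X(z)\big)^{d-1},\qquad W(\infty)=0,
\end{equation}
has a bounded solution on $[0,\infty)$. In the variable $t=\int_z^\infty\F_X\in[0,1]$ this is the initial value problem $c\,dW/dt=(W+a(t))^{d-1}$, $W|_{t=0}=0$, where $a$ is nondecreasing with values in $(0,1]$. Its solution decreases in $c$ and, before blow-up, depends continuously on the data. Comparison with constant $a$ gives $0<c^*\le d-2$.

\begin{lemma}\label{lem:many}
If $K\to\infty$ and $\theta\to\infty$, then $\gamma\sim2q/(N\log K)$ for $d=2$, and $\gamma\sim c^*dq^{d-1}/N$ for $d\ge3$.
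\end{lemma}
\pf \textit{The case $d=2$.} The upper bound is Proposition~\ref{prop:suff}. For the lower bound use the lifted process, with weights $w_k=1/(k+\varepsilon\rho)$ for $k<R$. Since $1/\rho=o(\log K)$ and $R/\rho\le K$,
\[
\sum_kw_k\le\frac1{\varepsilon\rho}+\log\Big(1+\frac R{\varepsilon\rho}\Big)\le(1+o(1))\log K .
\]
Consider the level $y=x_{(R)}+z$ with $z\ge0$, and put $a=\F_X(z)$ and $n=n(y)<R$. The probability that $n(y)$ increases is at least
\[
\Big[n(N-R)qa+\binom{N-R}2q^2a^2\Big]\Big/\binom N2=(1-o(1))\frac{2qa}N\Big(n+\frac{\rho a}2\Big).
\]
By~\eqref{eq:levels}, the drift of the weighted sum is at least $(1-o(1))\frac{2q}N\int_0^\infty\F_X\mathbf 1\{\F_X\ge2\varepsilon\}$. That sum is at most $x_{(1)}\sum_kw_k$. Letting $\varepsilon\downarrow0$ gives the lower bound for $\gamma_R$, and hence for $\gamma$.

\textit{Upper bound for $d\ge3$.} Put $\nu=dq^{d-1}/N$, $v=n/\rho$, $H=h/q$ and $\varphi(r)=(r^+/\alpha)^2$. Then~\eqref{eq:upper} reads $I/\rho\le\kappa_N\nu H(v+H)^{d-1}$. Fix $c>c^*$. For small $\alpha>0$ there is a bounded $W$ with $W(\infty)=0$ and
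\[
-cW'=\F_X(W+\alpha+\F_X)^{d-1}.
\]
Apply Lemma~\ref{lem:env} with $f(n,z)=\varphi(n/\rho-W(z))$ and $z_*=\infty$. With $r(z)=v(b+z)-W(z)$, it gives $r\le\alpha$ and $\int\varphi'(r)|W'|\le1$.

In particular, only a fraction $O(q)$ of the servers lies above $b$. So $H(b+z)\le\F_X(z)+H_1(z)$, where the contribution $H_1$ of these servers has supremum and integral $O(q)$. A job increases $v$ by at most $d/\rho=o(1)$, and $\varphi'$ is Lipschitz and bounded on $(-\infty,\alpha]$. Hence, uniformly in the state,
\begin{align*}
\D\Phi&\le\kappa_N\nu\int_0^\infty(\varphi'(r)+o(1))H(v+H)^{d-1}dz\\
&\le\nu\Big(\int_0^\infty\varphi'(r)\F_X(W+\alpha+\F_X)^{d-1}dz+o(1)\Big)\le\nu(c+o(1)).
\end{align*}

\textit{Lower bound for $d\ge3$.} Fix $c<c^*$ and $\eta>0$. By Lemma~\ref{lem:lift} and~\eqref{eq:choice}, there is a constant $L$ such that eventually $\gamma\ge(1-\eta)\gamma_R$ for $R=\lceil L\rho\rceil$. For small $\alpha\le1$ and large $z_1$, the solution of
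\[
-cW'=\F_X\big((W-2\alpha)^++\F_X\big)^{d-1},\qquad W(z_1)=0,
\]
reaches $L+2$ at some $z_0\in(0,z_1)$. Extend it by constants outside $[z_0,z_1]$. For the lifted process put
\[
\Phi(x)=\max_b\Big\{b-\int_{-\infty}^\infty\varphi\big(W(y-b)-v(y)\big)dy\Big\}.
\]
The integral is finite, because $v=K>L+2$ below $x_{(R)}$. Since $\varphi(L+2)>1$, the maximum exists and $\Phi\le x_{(1)}$. Also, $\Phi$ is monotone and commutes with adding constants.

At a maximizer $b$, put $r(z)=W(z)-v(b+z)$. The first-order condition is $\int\varphi'(r)|W'|=1$. The function $\varphi(r(z))$ has only upward jumps and vanishes for $z\ge z_1$. It is therefore at most $1$, and so $r\le\alpha$. In particular $v(b)\ge L+1$, which gives $x_{(R)}>b$.

Let $z\ge0$ satisfy $r(z)>0$, and put $y=b+z$ and $a=\F_X(z)$. Then $y\ge x_{(R)}$, and a replica at a reservoir server extends beyond $y$ with probability at least $qa$. With $n=n(y)$, we get
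\begin{align*}
\frac{I(y)}\rho&\ge\frac1\rho\sum_{k=1}^dk\binom n{d-k}\binom{N-R}k(qa)^k\Big/\binom Nd\\
&\ge(1-o(1))\,\nu\,a\big((v-d/\rho)^++a\big)^{d-1}\ge(1-o(1))\,\nu c\,|W'(z)| .
\end{align*}
Keeping $b$ fixed, and noting that lifting only increases $\Phi$, we find
\[
\D\Phi\ge(1-o(1))\,\nu c\int(\varphi'(r)-o(1))^+|W'|\,dz\ge\nu(c-o(1))
\]
uniformly in the state. Thus $\gamma_R\ge\nu(c-o(1))$. Let $c\uparrow c^*$ and $\eta\downarrow0$. \QED\medskip

We can now combine the three regimes. Put $\Psi(0)=1/m_X$.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and every $X>0$ with $\E[X]=1$, the capacity for independent scaled Bernoulli service requirements satisfies
\[
\lim_{K\to\infty}\;\sup_{N\ge d}\;\left|\frac{\lambda^*}{K^{d-1}\Psi(\theta)}-1\right|=0 .
\]
The function $\Psi$ is continuous on $[0,\infty)$, and $\Psi(\theta)>\Psi(0)$ for $\theta>0$. As $\theta\to\infty$, we have $\Psi(\theta)\sim\theta/2$ for $d=2$ and $\Psi(\theta)\sim\theta/(dc^*)$ for $d\ge3$.
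\end{theorem}
\pf Let $K\to\infty$ and $\theta\to\theta_0$. If $\theta_0<\infty$, then $\lambda^*/K^{d-1}\to\Psi(\theta_0)$. This follows from~\eqref{eq:explicit} for $\theta_0=0$, and from Lemmas~\ref{lem:win3} and~\ref{lem:win2} otherwise. For $\theta_0>0$ the limit is finite and exceeds $\Psi(0)$, by Corollary~\ref{cor:range}. If $\theta_0=\infty$, Lemma~\ref{lem:many} shows that $\lambda^*/(K^{d-1}\theta)$ tends to $1/2$ or $1/(dc^*)$, respectively.

Given positive numbers $\theta_j\to\theta_0\in[0,\infty]$, choose systems with $K_j\ge j$ in which $\theta$ and $\lambda^*/K_j^{d-1}$ are within a factor $1+1/j$ of $\theta_j$ and $\Psi(\theta_j)$. Applying the previous paragraph to these systems gives the continuity of $\Psi$ and its behavior at infinity. Uniformity follows because every sequence of values of $\theta$ has a subsequence that converges in $[0,\infty]$. \QED

\begin{example}\upshape
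Let $X\equiv1$. For $d=2$, each $\tau_k-\tau_{k-1}$ is a unit exponential variable plus $\theta/2$. Hence $\Psi(\theta)=1+\theta/2$, which is the formula in the introduction. For $d\ge3$, $\Psi(\theta)$ is the mean explosion time of the Markov chain that starts at $0$ and jumps from $n$ to $n+d-j$ at rate $\binom nj\theta^{-j}d!/(d-j)!$, for $0\le j<d$. Here $c^*=d-2$, so $\lambda^*\sim NK^{d-2}/(d(d-2))$ when $N/K\to\infty$.

For exponential $X$ we have $a(t)=t$, and separation of variables for $W+t$ gives $c^*=\big(\frac{d-1}\pi\sin\frac\pi{d-1}\big)^{d-1}$.
\end{example}

\section{General service requirements}
We return to an arbitrary $B$. Let $\ell(s)=\log(e/s)$ if $d=2$, and $\ell(s)=1$ if $d\ge3$. Define
\[
J(s)=\int_0^\infty\F(y)\min\{\F(y),s\}^{d-1}dy,\qquad\Gamma=\sup_{0<s\le1}\frac{J(s)}{1+Ns\,\ell(s)} .
\]

\begin{theorem}\label{thm:general}
For all $N\ge d$ and all $B$ with $0<\E[B]<\infty$, we have $\lambda^*\asymp1/\Gamma$, with constants that depend only on $d$.
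\end{theorem}
\pf We first show that $\gamma\gtrsim\Gamma$. Fix $s$ and take $w_k=(s+k/N)^{1-d}$, so that $\sum_kw_k\lesssim s^{1-d}(1+Ns\ell(s))$. Let $i\ge\max\{d,N/2\}$ and $y=x_{(i)}+z$ with $z\ge0$. Consider jobs whose largest rank is $i$. Among the ranks below $i$, there are $n(y)$ above $y$, and a replica at any of the others extends beyond $y$ with probability at least $\F(z)$. Recall that $n(y)=0$ or $n(y)\ge d$. The probability that the job has largest rank $i$ and $M>y$ is therefore
\[
\gtrsim\frac{\F(z)}N\big(\F(z)+u(y)\big)^{d-1}\ge\frac{s^{1-d}}{Nw_{n(y)}}\F(z)\min\{\F(z),s\}^{d-1}.
\]
These events are disjoint for different $i$, and the number of such $i$ is $\gtrsim N$. By~\eqref{eq:levels} the drift is $\gtrsim s^{1-d}J(s)$, which proves the claim.

For the converse, rescale $B$ so that $\Gamma=1/N$. Then
\begin{equation}\label{eq:hyp}
J(s)\le1/N+s\ell(s)\quad(0<s\le1),\qquad m=J(1)\le2,
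\end{equation}
and we must show that $\gamma\lesssim1/N$.

\textit{The profile.} Let $U=\max\{U_0,d/N\}$, where
\[
U_0(z)=\begin{cases}\exp\big(-\frac1{10}[G(z/4)+\log(1+z)]\big),&d=2,\\(1+z)^{-1/(d-1)},&d\ge3.\end{cases}
\]
Define $z_*$ by $U_0(z_*)=d/N$. The function $-\log U$ is concave and vanishes at $0$, so $U(3z/4)\le U(z)^{3/4}$. We claim that, for almost every $z\le z_*$,
\begin{equation}\label{eq:profile}
\F(z/4)\lesssim U(z),\qquad\F(z/4)U(z)^{d-2}\lesssim\frac{|U'(z)|}{U(z)},\qquad\int_{z_*/4}^\infty\F^d\lesssim\frac1N .
\end{equation}
Put $s=\F(z/4)$, which we may assume to be positive. Then
\[
s^dz/4\le s^{d-1}G(z/4)\le J(s),\qquad\int_{z/4}^\infty\F^d\le J(s).
\]

If $d\ge3$, \eqref{eq:hyp} shows that $s<1/N$ or $s^{d-1}z\le8$. This gives the first inequality for every $z\le z_*$. The second follows from $U^{d-1}=(d-1)|U'|/U$, and the third by taking $z=z_*$, where $s\lesssim1/N$.

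If $d=2$ and $s\ge1/(N\log N)$, then $1/N\le s\ell(s)$. So~\eqref{eq:hyp} gives $G(z/4)\le2\ell(s)$ and $z\le8\ell(s)/s$, whence $\log(1+z)\le3\ell(s)$ and $s\le eU_0(z)^2$. In all cases, therefore, $s\le\max\{eU_0(z)^2,1/(N\log N)\}$. This gives the first inequality, and at $z=z_*$ it gives $J(s)\lesssim1/N$, hence the third. The second holds by the definition of $U_0$.

\textit{The drift.} Apply Lemma~\ref{lem:env} with this $z_*$ and $f(n,z)=\big((n/(NU(z))-1)^+\big)^2$. With $r(z)=u(b+z)/U(z)-1$, we obtain
\[
x_{(1)}\le b+z_*,\qquad u(b+z)\le2U(z),\qquad\int_0^{z_*}2r^+\frac{|U'|}U\,dz\le1 .
\]
For $z\ge z_*$ the integrand in~\eqref{eq:env} is still zero after one job, because $U=d/N$ there. Hence
\begin{equation}\label{eq:twoterms}
\D\Phi\le\int_0^{z_*}\Big(2r^++\frac d{NU}\Big)\frac{I(b+z)}{NU(z)}\,dz+2\int_{z_*}^\infty\Prob(M>b+z)\,dz .
\end{equation}
For $z\ge z_*$ we have $u(b+z)=0$ and $h(b+z)\le\F(z-3z_*/4)+2U(3z_*/4)\F(z-z_*)$. By~\eqref{eq:upper} and~\eqref{eq:profile}, the last term of~\eqref{eq:twoterms} is $\lesssim1/N+(d/N)^{3d/4}m\lesssim1/N$.

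For $z<z_*$ we have $h(b+z)\le\F(z/4)+h_1(z)$. Here $h_1(z)\le2U(3z/4)$ is the contribution of the servers in $(b+3z/4,b+z]$. By~\eqref{eq:upper} and~\eqref{eq:profile},
\[
\frac{I(b+z)}{U(z)}\lesssim\frac{|U'(z)|}{U(z)}+h_1(z)\frac{U(3z/4)^{d-1}}{U(z)} .
\]
The first part contributes $\lesssim1/N$ to~\eqref{eq:twoterms}, because $\frac dN\int|U'|/U^2\le1$.

For the second part use $2r^++d/(NU)\le3$, and put $z_k=x_{(k)}-b\le z_*$. Only ranks with $z_k>0$ enter $h_1$, and they do so for $z\in[z_k,4z_k/3)$. The contribution is thus $\lesssim N^{-2}\sum_{k:z_k>0}T_k$, where
\[
T_k=G(z_k/3)\sup_{z_k\le z\le4z_k/3}\frac{U(3z/4)^{d-1}}{U(z)} .
\]
By concavity $G(z_k/3)\le\frac43G(z_k/4)$.

For $d\ge3$, integrating the first inequality in~\eqref{eq:profile} gives $G(z_k/4)\lesssim U(z_k)^{2-d}$. The supremum is $\lesssim U(z_k)^{d-2}$, so $T_k\lesssim1$.

For $d=2$, we have $G(z_k/4)\le10\log(1/U(z_k))$, and the supremum is at most $U(4z_k/3)^{-1/4}\le U(z_k)^{-1/3}$. Moreover $k/N\le2U(z_k)$, so $T_k\lesssim U(z_k)^{-1/2}\lesssim(N/k)^{1/2}$.

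In both cases $\sum_kT_k\lesssim N$. Thus $\D\Phi\lesssim1/N$ in every state, and~\eqref{eq:drift} completes the proof. \QED

\section{Conclusion}
We have found the asymptotic stability condition for scaled Bernoulli service requirements, for every $X$ and without any restriction on the number of servers. Additional servers are asymptotically useless up to order $K/\log K$ for two replicas, and up to order $K$ for three or more. Well beyond that point the capacity grows linearly in $N$, with a slope that we have identified. For general service requirements we have determined both the capacity and the relative error of the single-server bound up to constant factors.

Several questions remain open. The crossover function $\Psi$ is described through a limit process, and we have no closed form for it for general $X$. For a fixed nonexponential distribution, Theorem~\ref{thm:general} does not give the exact capacity. We have also not addressed the boundary case $\lambda=\lambda^*$, or systems in which $d$ grows with $N$.

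\end{document}
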